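\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Coxeter Polar Manifolds from their Data]{Coxeter Polar Manifolds from their Data:\\ an Elementary Proof}
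\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A manifold with many symmetries can often be assembled from very little information. A homogeneous space is described by one subgroup, and a cohomogeneity one manifold over an interval by three \cite{Mo}. In higher cohomogeneity such a description is available for \emph{polar actions}, those admitting a \emph{section}, i.e., a submanifold that meets every orbit and is perpendicular to it \cite{PT}.

Grove and Ziller \cite{GZ} singled out the class of \emph{Coxeter polar} actions. For these, a chamber $C$ of the section is a copy of the orbit space. The chamber and the isotropy groups $\K_x$, $x\in C$, form the \emph{polar data} $D=(C,\G(C))$, and they proved that the action can be rebuilt from $D$. Their theorem has been used to classify polar actions in positive curvature \cite{FGT} and in low dimensions \cite{Go1}, and recently to construct sections with self-intersections \cite{Wi}.

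\smallskip

Our purpose is to prove this theorem by elementary means, including the fact that the metric on $C$ can be prescribed. The definitions are given in Sections 1 and 4. Set
\[
M(D)=(\G\times C)/\!\sim\,,\qquad\text{where } (gk,x)\sim(g,x)\ \text{ for } k\in\K_x .
\]

\begin{main}[Grove--Ziller]\label{A}
Let $\G$ be a Lie group and $D=(C,\G(C))$ Coxeter polar data. Then $M(D)$ has a canonical smooth structure, and it carries a complete invariant metric for which it is a Coxeter polar $\G$ manifold with data $D$. In particular its orbit space is isometric to $C$. If $D$ is the data of a Coxeter polar $\G$ manifold $M$ with section $\sigma$, then $[g,x]\mapsto g\sigma(x)$ is an equivariant diffeomorphism $M(D)\to M$.
\end{main}

As in \cite{GZ}, we glue $M(D)$ from tubes around orbits. The difficulty lies in two statements about a single Coxeter polar representation, and this is where the present proof differs from the known one.

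The first statement is that the representation is determined by its chamber and the isotropy groups along it. In \cite{GZ} this is derived from the classification of polar representations \cite{Da2,EH} and of symmetric spaces. Gozzi \cite{Go2} found that the lemma used there fails for reducible representations and supplied a correct one. His proof also inspects the classification, and he indicates an alternative based on a theorem of Lee and Wasserman about topologically equivalent representations. We observe instead that the obvious bijection between two such representations preserves the length of tangent vectors, and is therefore linear. This can be checked one mirror at a time. Since it is this particular map which is linear, the tubes automatically fit together smoothly.

The second statement is that an invariant metric on the section extends to the representation. This is due to Mendes \cite{Me}, and is quoted in \cite{GZ}. It rests on his Hessian theorem for finite reflection groups, which he proves type by type, with a computer for the exceptional groups. The Malgrange division theorem is then used to pass from polynomial to smooth tensors. We replace both steps by the evaluation of one determinant and Cramer's rule. The basis of tensors that we use, and the degree count, come from work of Reiner and Shepler \cite{RS} in invariant theory. We have not seen that work applied to polar actions.

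No classification of polar representations, symmetric spaces or reflection groups is needed. Besides the basic facts collected in Section 1, we use only interior regularity for the Laplacian and standard facts about compact Lie groups of rank at most two.

\smallskip

Section 1 fixes terminology. The two linear statements are proved in Sections 2 and 3, and Theorem \ref{A} is deduced from them in Section 4.

\section{Preliminaries}

All actions are proper and isometric. A point is \emph{regular} if its orbit is principal, \emph{singular} if its orbit has smaller dimension, and \emph{exceptional} otherwise. The \emph{slice representation} at $q$ is the action of $\G_q$ on the normal space $\nu_q$ of the orbit. By the slice theorem, for a small ball $B\subset\nu_q$ the map $[g,u]\mapsto g\exp_q u$ is a diffeomorphism from $\G\times_{\G_q}B$ onto a neighborhood of the orbit.

\begin{definition}
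An action of $\G$ on a complete Riemannian manifold $M$ is \emph{polar} if there is an isometric immersion $\sigma\colon\Sigma\to M$ of a complete connected manifold which meets every orbit and is everywhere orthogonal to the orbits. We require that $\sigma$ does not properly cover another such immersion, and call it a \emph{section}. The \emph{polar group} $\Pi$ is the stabilizer of $\sigma(\Sigma)$ modulo its pointwise stabilizer $\H$.

A \emph{mirror} is a codimension one component of the fixed point set in $\Sigma$ of an element of $\Pi$. A \emph{chamber} is the closure of a component of the complement of all mirrors. The action is \emph{Coxeter polar} if it has no exceptional orbits and only the identity of $\Pi$ preserves a chamber.
\end{definition}

We use the following basic properties of polar actions, see \cite{PT}, and \cite[Lecture 1]{Gor} for an exposition.

\begin{itemize}
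\item[(P1)] The section is totally geodesic and its dimension is the cohomogeneity. Regular points are dense in $\Sigma$ and have isotropy group $\H$. The group $\Pi\subset\N(\H)/\H$ acts properly discontinuously on $\Sigma$, and freely on the regular points. The section induces an isometry $\Sigma/\Pi\to M/\G$.
\item[(P2)] The slice representation at $\sigma(p)$ is polar, with section $\sigma_*T_p\Sigma$ and polar group $\Pi_p$.
\end{itemize}

\smallskip

Next let $\W$ be a finite group generated by linear reflections of a Euclidean space $\Sigma$ of dimension $\ell$, with $m$ mirrors. Choose a unit normal $n_\Lambda$ for each mirror $\Lambda$ and set $\delta(x)=\prod_\Lambda\la x,n_\Lambda\ra$. The following is classical, see \cite[Ch.~V, \S\S3, 5, 6]{Bo} or \cite[Ch.~1 and 3]{Hu}.

\begin{itemize}
\item[(W1)] A chamber meets each $\W$ orbit exactly once, and the reflections in its walls generate $\W$. The representation is the product of a trivial one and of irreducible reflection groups.
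\item[(W2)] The invariant polynomials are generated by homogeneous \emph{basic invariants} $p_1,\dots,p_\ell$, of degrees $d_1\le\dots\le d_\ell$. Their Jacobian is a nonzero multiple of $\delta$. In particular $\sum(d_i-1)=m$.
\item[(W3)] If $\W$ is nontrivial and irreducible, with Coxeter number $h$, then $\ell h=2m$, $d_\ell=h$, and $2\le d_i<h$ for $i<\ell$. A Coxeter element has a complex eigenvector $v$ with eigenvalue $e^{2\pi\sqrt{-1}/h}$ and $\delta(v)\neq0$.
\end{itemize}

\section{Polar representations, Mirrors and Chambers}

Let $V$ be a polar representation of a compact Lie group $\K$, not necessarily connected. Its section $\Sigma$ is a linear subspace, and we write $\W$ for the finite polar group. We begin with the decomposition into curvature distributions, familiar from the theory of isoparametric submanifolds \cite{Te}.

\begin{lem}[Mirrors]\label{mirrors}
Suppose that $V$ has no exceptional orbits. For a mirror $\Lambda\subset\Sigma$, let $\K_\Lambda$ be its pointwise stabilizer and $E_\Lambda=\fk_\Lambda n_\Lambda$. Then:
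\begin{itemize}
\item[(a)] $\Sigma^\perp$ is the orthogonal sum of the $E_\Lambda$, these are nonzero, and $\fk=\fh+\sum\fk_\Lambda$. If $\xi\in\fh+\sum\xi_\Lambda$ with $\xi_\Lambda\in\fk_\Lambda$, and $x,y\in\Sigma$, then
\begin{equation}\label{length}
|y+\xi x|^2=|y|^2+\sum_\Lambda\la x,n_\Lambda\ra^2\,|\xi_\Lambda n_\Lambda|^2 .
\end{equation}
\item[(b)] $\K_\Lambda$ acts transitively on the unit sphere of $\R n_\Lambda\oplus E_\Lambda$, with isotropy group $\H$ at $n_\Lambda$.
\item[(c)] The singular points of $\Sigma$ are those on mirrors, $\W$ is generated by reflections, and $V$ is Coxeter polar.
\end{itemize}
\end{lem}

\begin{proof}
Fix a regular $x_0\in\Sigma$, so that $\fk x_0=\Sigma^\perp$. For $x\in\Sigma$ define an endomorphism of $\Sigma^\perp$ by $S_x(\xi x_0)=\xi x$. This makes sense since $\fh$ annihilates $\Sigma$. For $x,y\in\Sigma$, the identity $\la[\xi,\eta]x,y\ra=0$ reads $\la\xi x,\eta y\ra=\la\eta x,\xi y\ra$, that is, $S_y^tS_x=S_x^tS_y$. Since $S_{x_0}=\Id$, the $S_x$ are symmetric and commute.

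On a joint eigenspace we have $S_x=\lambda(x)\Id$ with $\lambda$ linear and $\lambda(x_0)=1$. Different eigenspaces therefore give different hyperplanes $\Lambda=\ker\lambda$. The vector $\xi x_0$ lies in the eigenspace of $\lambda$ exactly when $\xi$ annihilates $\Lambda$. So this eigenspace is $\fk_\Lambda x_0=\fk_\Lambda n_\Lambda=E_\Lambda$, and (a) holds for this family of hyperplanes. Moreover $\fk x$ is the sum of the $E_\Lambda$ with $x\notin\Lambda$, so their union is the set of singular points.

The space $\R n_\Lambda\oplus E_\Lambda$ is the orthogonal complement of $\Lambda+\fk\Lambda$, and is thus $\K_\Lambda$ invariant. The orbit of $n_\Lambda$ is open and closed in its unit sphere, which is connected. This gives (b). In particular some element of $\K_\Lambda$ reverses $n_\Lambda$, so $\Lambda$ is a mirror.

All points off these hyperplanes are regular, so $\W$ acts freely on them and there are no further mirrors. An element of $\W$ preserving a chamber fixes an interior point of it, by averaging, and is therefore trivial. Since the reflections already generate a group which is transitive on chambers, (c) follows.
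\end{proof}

Part (b) reduces the comparison of two representations to the following fact. It can be read off from the list of homogeneous metrics on spheres \cite{Zi}, but a direct argument is just as short.

\begin{lem}[Round Spheres]\label{spheres}
Let a compact Lie group $\K$ act transitively on a manifold $S$ of dimension $d\geq1$. If $g$ and $g'$ are invariant metrics, each isometric to the unit sphere, then $g=g'$.
\end{lem}

\begin{proof}
We use induction on $d$, and may assume that $\K$ is connected and effective. Let $\H$ be the isotropy group at $p$, and write $g'=g(A\,\cdot,\cdot)$ on $T_pS$. The volumes agree, so $\det A=1$, which settles the case $d=1$. Let $d\ge2$, so that $\H$ is connected, and suppose $A\neq\Id$. Then $A$ has at least two eigenvalues different from $1$.

We claim that $\H$ acts freely on the unit spheres of the corresponding eigenspaces. Indeed, let $t\in\H$, $t\ne1$, fix a nonzero vector $u\in T_pS$. Its fixed point set $F$ is a great sphere for both metrics, with $0<\dim F<d$. Every tangent vector of $F$ is the value of an $\Ad_t$ fixed element of $\fk$, so the centralizer of $t$ is transitive on $F$. By induction $g'(u,u)=g(u,u)$, which proves the claim.

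Each of these eigenspaces thus has dimension larger than $\dim\H$, and so $d\ge2\dim\H+2$ and $\dim\K\geq3\dim\H+2$. A torus acting linearly on a sphere has an isotropy group of codimension at most one. Hence $\rk\H\le1$ and $\rk\K\le\rk\H+1$. This leaves three cases.

If $\dim\H=3$, then $\dim\K\ge11$, so $\K=\mathsf G_2$ and $d=11$. But $\mathsf G_2$ has no irreducible representation on $\R^{12}$. If $\dim\H=1$, then $\dim\K\ge5$, so $\pi_1(\K)$ is finite and $\pi_2(S)\ne0$. But $d\geq4$. If $\H$ is trivial, then $\K$ has rank one, and every nontrivial one parameter subgroup is a circle acting freely. Its orbits are great circles for both metrics, so they have the same speed in both. Hence $A=\Id$, again a contradiction.
\end{proof}

\begin{prop}[Linear Rigidity]\label{rigidity}
Let $V,V'$ be Coxeter polar representations of $\K$, with sections $\Sigma,\Sigma'$ and chambers $Z,Z'$. Let $\phi\colon\Sigma\to\Sigma'$ be a linear isometry with $\phi(Z)=Z'$ and $\K_{\phi(z)}=\K_z$ for all $z\in Z$. Then
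\[
\Phi\colon V\to V',\qquad \Phi(kz)=k\phi(z)\quad(k\in\K,\ z\in Z)
\]
is a linear isometry.
\end{prop}

\begin{proof}
A chamber meets each $\K$ orbit once, by (P1) and (W1). So $\Phi$ is a well defined equivariant bijection, and it is continuous since $\K$ is compact. Identify $\Sigma$ with $\Sigma'$ by $\phi$.

Suppose that $\Lambda$ is a mirror for both representations, with the same group $\K_\Lambda$. Then Lemma \ref{mirrors}(b) provides two round metrics on $\K_\Lambda/\H$, and these agree by Lemma \ref{spheres}. Hence:
\begin{itemize}
\item An element of $\K_\Lambda$ which reverses $n_\Lambda$ in $V$ also does so in $V'$.
\item For $\xi\in\fk_\Lambda$, the length $|\xi n_\Lambda|$ is the same in $V$ and in $V'$.
\end{itemize}
This applies to the walls of $Z$. The reflections in these walls generate $\W$, so by the first property $\Phi$ is the identity on all of $\Sigma$. The two representations therefore have the same isotropy groups along $\Sigma$, and hence the same mirrors and the same groups $\K_\Lambda$. Now the second property and \eqref{length} show that $\Phi$ is a Riemannian isometry between the regular sets, both of which are diffeomorphic to $\K/\H\times\operatorname{int}Z$.

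The singular set of $V$ is the union of the images of the manifolds $\K/\K_\Lambda\times\Lambda$, whose dimension is $\dim V-1-\dim E_\Lambda\le\dim V-2$. So the regular set is connected and dense. Thus $\Phi$ agrees with a Euclidean motion on it, and by continuity everywhere. Finally $\Phi(0)=0$.
\end{proof}

\section{Metrics on Polar representations}

In this section $V$ is a Coxeter polar representation of $\K$ with section $\Sigma$, polar group $\W$ and chamber $Z$. A continuous $\W$ invariant function $f$ on $\Sigma$ has a unique $\K$ invariant extension $\tilde f$ to $V$, which is again continuous. The next lemma is the restriction theorem of Palais and Terng \cite{PT}. We include the argument known for symmetric spaces, see \cite{Da1} and \cite[Ch.~II, \S5]{He}.

\begin{lem}[Functions]\label{functions}
If $f$ is smooth, then so is $\tilde f$.
\end{lem}

\begin{proof}
By \eqref{length}, the orbit of a regular $x\in\Sigma$ has volume $c\,\omega(x)$, where $c$ is a constant and $\omega(x)=\prod|\la x,n_\Lambda\ra|^{\dim E_\Lambda}$. On the regular set, the Laplacian of $V$ therefore acts on invariant functions as
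\[
Lf=\omega^{-1}\diver(\omega\nabla f)=\Delta_\Sigma f+\sum_\Lambda\dim E_\Lambda\,\frac{\partial_{n_\Lambda}f}{\la x,n_\Lambda\ra}.
\]
Since $\partial_{n_\Lambda}f$ vanishes on $\Lambda$, the function $Lf$ is again smooth and $\W$ invariant on all of $\Sigma$. As $\omega$ vanishes on $\partial Z$, for every invariant test function $u$ on $V$ we get
\[
\int_V\tilde f\,\Delta u=c\int_Zf\,(Lu)\,\omega=c\int_Z(Lf)\,u\,\omega=\int_V\widetilde{Lf}\,u .
\]
By averaging, the two outer terms agree for all test functions. So $\Delta\tilde f=\widetilde{Lf}$ as distributions, and by iteration $\Delta^j\tilde f$ is continuous for every $j$. Elliptic regularity gives $\tilde f\in H^{2j}_{\rm loc}$ for every $j$.
\end{proof}

We turn to the Hessian theorem of \cite{Me}. For irreducible groups and polynomial tensors, the form given here also follows by symmetrizing the basis in \cite[Theorem 1.1]{RS}.

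\begin{lem}[Hessians]\label{hessians}
Let $\W$ be a finite reflection group on $\Sigma$. Every smooth invariant symmetric $2$-tensor on $\Sigma$ is a linear combination, with smooth invariant coefficients, of tensors $\Hess p$ and $dp\cdot dq$, where $p$ and $q$ are invariant polynomials.
\end{lem}

\begin{proof}
Let $r=\ell(\ell+1)/2$. Any $r$ symmetric tensors have a determinant with respect to a constant basis of $S^2\Sigma^*$.

\smallskip
\emph{The determinant of $r$ smooth invariant tensors is $\delta^{\ell-1}$ times a smooth function.} For an invariant tensor $T$ and a vector $e$ in a mirror $\Lambda$, the component $T(n_\Lambda,e)$ vanishes along $\Lambda$. In a suitable basis, $\ell-1$ rows of the matrix thus vanish on $\Lambda$, and the determinant vanishes there to order $\ell-1$. Divide by $\la x,n_\Lambda\ra^{\ell-1}$, using Taylor's formula. The quotient is smooth. It still vanishes to order $\ell-1$ on a dense subset of every other mirror, and hence on all of it. So we can divide by the remaining factors in turn.

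\smallskip
\emph{There are $r$ tensors of the stated form whose determinant $J$ is a nonzero constant times $\delta^{\ell-1}$.} Let $p_1,\dots,p_\ell$ consist of linear coordinates on the trivial factor and of basic invariants of the irreducible factors. Start with the $r$ products $dp_i\cdot dp_j$, $i\le j$. By (W2), the degrees of their coefficients add up to $(\ell+1)m$.

In each irreducible factor, let $q$ be the basic invariant of top degree $h$. For every basic invariant $p$ of that factor, including $q$, replace $dq\cdot dp$ by $\Hess p$. Each replacement lowers the degree by $h$. By (W3), the total for one factor is twice the number of its mirrors. So the resulting tensors $T_1,\dots,T_r$ have a determinant $J$ which is homogeneous of degree $(\ell-1)m$. By the first step, it only remains to see that $J\ne0$.

The splitting of $\Sigma$ into factors splits $S^2\Sigma^*$ into blocks, and each $T_j$ lies in one block. The blocks in which nothing was replaced are nonsingular by (W2). So we may assume that $\W$ is irreducible, and that the list consists of
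\[
dp_i\cdot dp_j\quad(i\le j<\ell),\qquad\qquad\Hess p_j\quad(j\le\ell).
\]
Evaluate at the complex vector $v$ of (W3). Invariance under the Coxeter element forces $p_i(v)=0$ for $i<\ell$. Euler's identity then gives, at the point $v$,
\[
dp_i(v)=0\quad(i<\ell),\qquad\qquad\Hess p_j(v,\cdot)=(d_j-1)\,dp_j .
\]
The $dp_j$ are independent at $v$, since $\delta(v)\ne0$. Inserting $v$ into a linear relation among our tensors thus shows that no Hessian occurs in it. The products are independent as well, so $J(v)\neq0$.

\smallskip
Now let $T$ be smooth and invariant. Off the mirrors we have $T=\sum a_jT_j$ with unique, and hence invariant, coefficients. By Cramer's rule and the two steps above, the $a_j$ extend smoothly to $\Sigma$.
\end{proof}

The extension of metrics now follows as in \cite{Me}.

\begin{prop}[Metrics]\label{metrics}
Let $g$ be a $\W$ invariant Riemannian metric near $0\in\Sigma$. On a small ball $B\subset V$ around $0$ there is a $\K$ invariant Riemannian metric which induces $g$ on $B\cap\Sigma$, and for which $B\cap\Sigma$ is orthogonal to the orbits.
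\end{prop}

\begin{proof}
Multiply $g$ by a radial cutoff function which equals $1$ near $0$, and expand it as in Lemma \ref{hessians}. In this expansion replace every invariant function $f$ by $\tilde f$. By Lemma \ref{functions} we obtain a smooth $\K$ invariant tensor $\tilde g$ on $V$, which restricts to $g$ near $0$.

Along $\Sigma$, the form $d\tilde p$ annihilates $\Sigma^\perp$. This holds at regular points, where $\Sigma^\perp$ is tangent to the orbit, and hence at all points. Differentiating along $\Sigma$ gives $\Hess\tilde p\,(\Sigma,\Sigma^\perp)=0$. So $\tilde g(\Sigma,\Sigma^\perp)=0$ along $\Sigma$, and $\Sigma$ is $\tilde g$ orthogonal to the orbits.

At the origin, $\tilde g$ is a $\K$ invariant quadratic form which is positive definite on $\Sigma$. Since $V=\K\Sigma$, it is positive definite on $V$. Hence $\tilde g$ is a metric near $0$.
\end{proof}

\section{Reconstruction for Coxeter Polar manifolds}

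\begin{definition}\label{data}
\emph{Coxeter polar data} $D=(C,\G(C))$ consist of a complete connected Riemannian manifold with corners $C$ and a family $\G(C)$ of compact subgroups $\K_x\subset\G$, $x\in C$. For every $x\in C$ we require that there exist
\begin{itemize}
\item a Coxeter polar representation $V$ of $\K=\K_x$, with section $\Sigma_V$, polar group $\W$ and chamber $Z$;
\item a ball $B\subset V$ around $0$ and a $\W$ invariant Riemannian metric on $B\cap\Sigma_V$;
\item an isometry $e$ from $B\cap Z$, with this metric, onto an open neighborhood of $x$, such that $e(0)=x$ and $\K_{e(z)}$ is the isotropy group of $z$ in $\K$.
\end{itemize}
\end{definition}

In \cite{GZ} the groups $\K_x$ are listed by strata in a \emph{group graph}, and the condition on isotropy groups says that the \emph{history} of $\K_x$ is the group graph of $V$. As there, the representations are only assumed to exist. No relation between the representations at different points is given.

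By Lemma \ref{mirrors}, $\K_x$ is one and the same group $\H$ on the interior of $C$, and contains $\H$ with positive codimension on $\partial C$. We write $T_xC$ for the tangent cone. The exponential map at $0$ of a $\W$ invariant metric is $\W$ equivariant, and so preserves mirrors and chambers. Hence $\exp_x$ identifies a neighborhood of $0$ in $T_xC$ with a neighborhood of $x$ in $C$.

It is convenient to have a local notion of a manifold with data $D$.

\begin{definition}
A \emph{realization} of $D$ over an open set $U\subset C$ is a Riemannian manifold $X$ of dimension $\dim\G/\H+\dim C$, not necessarily complete, with a proper isometric $\G$ action and an isometric immersion $s\colon U\to X$ such that
\begin{itemize}
\item[(R1)] $s$ induces a homeomorphism $U\to X/\G$;
\item[(R2)] the isotropy group of $s(x)$ is $\K_x$;
\item[(R3)] $s$ is orthogonal to the orbits.
\end{itemize}
\end{definition}

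A chamber $C$ of a Coxeter polar manifold $M$, with $\K_x=\G_{\sigma(x)}$, does define data, and $(M,\sigma|_C)$ is a realization over $C$. Indeed, let $p\in\Sigma$. By (P2) and Lemma \ref{mirrors} the slice representation at $\sigma(p)$ is Coxeter polar, and $\exp_p$ matches its mirrors and isotropy groups with those near $p$. So $\Pi_p$ is transitive on the chambers containing $p$. Since chambers have trivial stabilizers, each of them consists of a single linear chamber near $p$. This provides the maps $e$. As $\Sigma$ is connected, it also shows that $\Pi$ is transitive on chambers, so $C$ meets every $\Pi$ orbit. If $p$ and $\gamma p$ both lie in $C$, then $\gamma^{-1}C=wC$ for some $w\in\Pi_p$, so $\gamma^{-1}=w$ and $\gamma p=p$. Thus $C\cong\Sigma/\Pi\cong M/\G$.

\medskip
\begin{center}
\emph{Uniqueness}
\end{center}
\medskip

\begin{prop}[Realizations]\label{unique}
If $(X,s)$ and $(X',s')$ are realizations over $U$, then $gs(x)\mapsto gs'(x)$ is an equivariant diffeomorphism $X\to X'$.
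\end{prop}

\begin{proof}
The map is a well defined bijection by (R1) and (R2). We describe it in normal coordinates.

Let $\xi$ be a Killing field of the action and $Y$ a vector field tangent to $s$. By (R3) we have $\la\nabla_YY,\xi\ra=-\la Y,\nabla_Y\xi\ra=0$. Over the interior of $C$ the Killing fields span the normal space of $s$. So $s$ is totally geodesic there, and by continuity everywhere. Hence
\begin{equation}\label{exp}
s(\exp_xv)=\exp_{s(x)}(s_*v)\qquad\text{for small }v\in T_xC .
\end{equation}
Let $\nu$ be the slice representation at $s(x)$. By \eqref{exp}, (R1), (R2) and the slice theorem, the cone $s_*T_xC\subset\nu$ meets every $\K_x$ orbit exactly once, and the isotropy group of a small vector $s_*v$ is $\K_{\exp_xv}$. If $\xi\in\fk_x$, then differentiating $\la\xi,Y\ra=0$ at $x$ gives $\la\xi\cdot s_*v,s_*w\ra=0$ for all $v,w\in T_xC$. So $\nu$ is polar, and the span of the cone is a section. The isotropy group is $\H$ in the interior of the cone and has larger dimension on its boundary. By Lemma \ref{mirrors}, $\nu$ is Coxeter polar and the cone is a chamber.

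The same holds for the slice representation $\nu'$ at $s'(x)$. Proposition \ref{rigidity}, applied to $\phi=s'_*s_*^{-1}$, gives an equivariant linear isometry $\Phi\colon\nu\to\nu'$ with $\Phi(s_*v)=s'_*v$. By \eqref{exp}, in the tubes around $\G s(x)$ and $\G s'(x)$ our map is $[g,u]\mapsto[g,\Phi u]$. It is thus a local diffeomorphism.
\end{proof}

\medskip
\begin{center}
\emph{Existence}
\end{center}
\medskip

\begin{proof}[Proof of Theorem \ref{A}]
Let $\pi\colon M(D)\to C$ be the projection, and set $s(x)=[1,x]$.

\smallskip
\emph{Tubes.} Fix $x\in C$ and choose $\K,V,B,e$ as in Definition \ref{data}. After shrinking $B$, give it the metric of Proposition \ref{metrics}. Give $\G$ a left invariant metric which is right invariant under $\K$, and give $X_x=\G\times_\K B$ the quotient of the product metric. In $\G\times B$, the submanifold $\{1\}\times(B\cap\Sigma_V)$ is orthogonal to the orbits of both $\G$ and $\K$. It therefore maps isometrically into $X_x$, orthogonally to the $\G$ orbits. So $X_x$, with the map $e(z)\mapsto[1,z]$, is a realization over $U_x=e(B\cap Z)$.

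\smallskip
\emph{Gluing.} By (R1) and (R2), $X_x$ is canonically in bijection with $\pi^{-1}(U_x)$. Proposition \ref{unique}, applied over $U_x\cap U_y$, says that these bijections are smoothly compatible. They make $M(D)$ a smooth $\G$ manifold with orbit space $C$. It is Hausdorff and the action is proper, because this holds for the tubes and $C$ is Hausdorff.

Patch the metrics of the tubes with an invariant partition of unity. Each of them makes $s$ isometric and orthogonal to the orbits, and so does any convex combination. Thus $(M(D),s)$ is a realization over $C$. By Proposition \ref{unique}, its smooth structure is independent of all choices. The same proposition proves the last assertion of the theorem.

\smallskip
\emph{Completeness.} Let $p\in\G s(x)$. By \eqref{exp}, every $q$ near $p$ lies on the orbit of $s(\exp_xv)$ for some $v$ with $|v|=d(\G p,q)$. Hence $d(\pi p,\pi q)\le d(p,q)$ for $q$ near $p$, and it follows that $\pi$ does not increase distances. Since $s$ preserves lengths, $M(D)/\G$ is isometric to $C$.

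A Cauchy sequence in $M(D)$ therefore projects to a sequence converging to some $x\in C$, and its distance to $\G s(x)$ tends to zero. For small $\epsilon$, the closed $\epsilon$ balls around all points of this orbit are compact, and one of them contains a tail of the sequence. So $M(D)$ is complete.

\smallskip
\emph{The section.} For $y\in C$, let $\Pi_y\subset\N(\H)/\H$ consist of the classes of those elements of $\K_y$ which preserve the span of $s_*T_yC$. Let $\Pi$ be the group generated by all $\Pi_y$, with the discrete topology. Following the usual construction for reflection groups \cite{Dav}, set
\[
\Sigma=(\Pi\times C)/\!\sim\,,\qquad(\gamma w,y)\sim(\gamma,y)\ \text{ for }w\in\Pi_y ,
\]
and define $\sigma[\gamma,y]=\gamma s(y)$.

In the tube $X_x$, the span of $s_*T_{e(z)}C$ is the tangent space of $B\cap\Sigma_V$ at $z$, so $\Pi_{e(z)}=\W_z$. By (W1), the part of $\Sigma$ over $U_x$ is thus $\Pi\times_\W(B\cap\Sigma_V)$. This is a disjoint union of balls, and $\sigma$ maps each of them onto a translate of $B\cap\Sigma_V\subset X_x$. Hence $\Sigma$ is a manifold, and $\sigma$ is an immersion which meets all orbits orthogonally. It is connected since $C$ is connected and the $\Pi_y$ generate $\Pi$. It is complete by the previous argument, with $\Pi$ in place of $\G$. Over the interior of $C$ the map $\sigma$ is injective, so it does not properly cover another immersion. Thus $\sigma$ is a section.

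If $g\in\G$ preserves $\sigma(\Sigma)$ and $y$ is an interior point of $C$, then $gs(y)=\gamma s(y)$ for some $\gamma\in\Pi$, and so $g\H=\gamma$. Hence $\Pi$ is the polar group. It acts freely over the interior of $C$, while every point over $\partial C$ lies on a mirror. The chambers are therefore the translates of $C$, and their stabilizers are trivial. There are no exceptional orbits, since $\K_y=\H$ or $\dim\K_y>\dim\H$ for every $y$. So $M(D)$ is Coxeter polar with data $D$.
\end{proof}

\begin{rem*}
(a) The manifold $M(D)$ is connected if $\G$ is. For disconnected groups this can fail, since data for $\G$ are also data for $\G\times\Z_2$.

(b) The quotient $(\G\times C)/\!\sim$ is the standard model of the action in the topological category, see \cite{HH} and \cite{Go2}. Proposition \ref{unique} characterizes its smooth structure as the only one in which it becomes a realization of $D$ for some metric.
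\end{rem*}

\begin{thebibliography}{FGT}

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[Da1]{Da1} J. Dadok, \emph{On the $C^\infty$ Chevalley's theorem}, Adv. Math. \textbf{44} (1982), 121--131.

\bibitem[Da2]{Da2} J. Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. \textbf{288} (1985), 125--137.

\bibitem[Dav]{Dav} M. W. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. \textbf{117} (1983), 293--324.

\bibitem[EH]{EH} J.-H. Eschenburg and E. Heintze, \emph{On the classification of polar representations}, Math. Z. \textbf{232} (1999), 391--398.

\bibitem[FGT]{FGT} F. Fang, K. Grove and G. Thorbergsson, \emph{Tits geometry and positive curvature}, Acta Math. \textbf{218} (2017), 1--53.

\bibitem[Gor]{Gor} C. Gorodski, \emph{Topics in polar actions}, arXiv:2208.03577.

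\bibitem[Go1]{Go1} F. J. Gozzi, \emph{Low dimensional polar actions}, arXiv:1407.0638.

\bibitem[Go2]{Go2} F. J. Gozzi, \emph{A note on polar representations}, arXiv:1704.03129.

\bibitem[GZ]{GZ} K. Grove and W. Ziller, \emph{Polar manifolds and actions}, J. Fixed Point Theory Appl. \textbf{11} (2012), 279--313; arXiv:1208.0976.

\bibitem[HH]{HH} I. Hambleton and J.-C. Hausmann, \emph{Equivariant bundles and isotropy representations}, Groups Geom. Dyn. \textbf{4} (2010), 127--162.

\bibitem[He]{He} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[Me]{Me} R. A. E. Mendes, \emph{Extending tensors on polar manifolds}, Math. Ann. \textbf{365} (2016), 1409--1424; arXiv:1308.2412.

\bibitem[Mo]{Mo} P. S. Mostert, \emph{On a compact Lie group acting on a manifold}, Ann. of Math. \textbf{65} (1957), 447--455.

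\bibitem[PT]{PT} R. S. Palais and C.-L. Terng, \emph{A general theory of canonical forms}, Trans. Amer. Math. Soc. \textbf{300} (1987), 771--789.

\bibitem[RS]{RS} V. Reiner and A. V. Shepler, \emph{Invariant derivations and differential forms for reflection groups}, Proc. Lond. Math. Soc. \textbf{119} (2019), 329--357; arXiv:1612.01031.

\bibitem[Te]{Te} C.-L. Terng, \emph{Isoparametric submanifolds and their Coxeter groups}, J. Differential Geom. \textbf{21} (1985), 79--107.

\bibitem[Wi]{Wi} S. Wiesendorf, \emph{Self-intersecting sections of polar actions on simply connected manifolds}, arXiv:2610.12446.

\bibitem[Zi]{Zi} W. Ziller, \emph{Homogeneous Einstein metrics on spheres and projective spaces}, Math. Ann. \textbf{259} (1982), 351--358.

\end{thebibliography}

\end{document}
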